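\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\M{\mathscr M}\def\CC{\mathscr C}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\om{\omega}
\def\eps{\varepsilon}
\def\tr{\overline{\operatorname{tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The derived sets of the set of Cassels heights]{The derived sets of the set of Cassels heights:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC$ be the set of Cassels heights of nonzero cyclotomic integers. McKee, Oh and Smyth proved that its $k$th derived set is the sumset $(k+1)\CC$, and that each point of this set is approached from both sides by points of the preceding derived set. We give a short, self-contained proof. One averaging step at a single prime replaces their use of Loxton's theorem, and the closedness of $\CC$, which they assume as known, comes out as a by-product.

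We also deduce their description of the Cassels heights in $\Z[\om_p]$, for all primes $p\ge5$ at once, from Gauss's theorem on triangular numbers.
\end{abstract}

\maketitle

\section{Introduction}

Put $\om_n=e^{2\pi i/n}$. The {\it cyclotomic integers} are the elements of the rings $\Z[\om_n]$, that is, the finite sums of roots of unity. The {\it Cassels height} of $\be\in\Z[\om_n]$ is
\[
\M(\be)=\frac1{\varphi(n)}\sum_{\sigma\in\operatorname{Gal}(\Q(\om_n)/\Q)}|\sigma(\be)|^2 .
\]
It does not depend on the choice of $n$, and it does not change when $\be$ is multiplied by a root of unity. If $\be\ne0$ then the norm of $\be$ is a nonzero integer, so $\M(\be)\ge1$ by the inequality of the arithmetic and geometric means.

This paper is about the set
\[
\CC=\{\M(\be)\mid \be\ne0\text{ a cyclotomic integer}\}\subseteq[1,\infty).
\]
Write $k\CC$ for the set of sums of $k$ elements of $\CC$, repetitions allowed. Put $\CC^{(0)}=\CC$, and let $\CC^{(k)}$ be the set of limit points of $\CC^{(k-1)}$ in $\R$. Stan and Zaharescu showed that $\CC$ is closed and that $2\CC\subseteq\CC$ (\cite[Theorem 4]{SZ}, as quoted in \cite{MOS}). Building on this, McKee, Oh and Smyth proved the following.

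\begin{theorem}[{\cite[Theorem 1]{MOS}}]\label{T-1}
Let $k\ge1$. Then $\CC^{(k)}=(k+1)\CC$, and each point of $\CC^{(k)}$ is the limit both of a strictly increasing and of a strictly decreasing sequence in $\CC^{(k-1)}$.
\end{theorem}

Our purpose is to give a simpler proof. It needs nothing about cyclotomic fields beyond $[\Q(\om_n):\Q]=\varphi(n)$, and it establishes the two results of Stan and Zaharescu along the way. Since $\min\CC=1$, the following consequences, drawn in \cite{MOS}, are then immediate.

\begin{cor}
The set $\CC$ is closed in $\R$. For $k,\ell\ge0$ we have $\min\CC^{(k)}=k+1$ and $\CC^{(k)}+\CC^{(\ell)}=\CC^{(k+\ell+1)}$. In the terminology of \cite{MOS}, $\CC$ is a Thue set.
\end{cor}

The second main result of \cite{MOS} is independent of Theorem \ref{T-1}. It also has a short proof, which we give in Section \ref{S-p}.

\begin{theorem}[{\cite[Theorem 4]{MOS}}]\label{T-2}
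If $p\ge5$ is prime, then
\[
\{\M(\be)\mid\be\in\Z[\om_p]\}
=\left\{\frac{s(p-s)+2rp}{p-1}\ \middle|\ r,s\in\Z,\ r\ge0,\ 0\le s\le\frac{p-1}2\right\}.
\]
\end{theorem}

\subsection{Background}
The function $\M$ and the identities of Lemma \ref{L-Cassels} below are due to Cassels \cite{Cassels}. Loxton \cite{Loxton} proved that a cyclotomic integer of bounded height $\M$ is a sum of boundedly many roots of unity. His theorem remains the standard tool for structural results of the present kind; see \cite{BDKM} for a recent example.

The proof of Theorem \ref{T-1} in \cite{MOS} takes both Loxton's theorem and the closedness of $\CC$ as inputs. It breaks each term of a sequence of cyclotomic integers into roots of unity, sorts these into clusters by repeatedly passing to subsequences, and shows that different clusters are orthogonal in the limit. We use neither of the two inputs, and no clustering.

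The argument closest to ours is that of Calegari, Morrison and Snyder \cite[Theorem 9.1.1]{CMS}, who showed that the closure of $\CC$ consists of rational numbers. From them we take the plan of decomposing at one prime, obtaining two nonzero coefficients from minimality, and inducting on the size of the limit point. They too rely on Loxton's theorem, to bound the number of nonzero coefficients. The point of the present proof is that averaging Cassels' identity bounds the total height of the coefficients directly; see \eqref{E-average}. The freedom to shift all the coefficients, which this step exploits, was already used by Cassels. The two-sided approximation in Proposition \ref{P-sums} is that of \cite[Lemma 8 and Proposition 10]{MOS}, in shortened form.

In \cite{MOS}, Theorem \ref{T-2} is proved separately for $p=5$, $p=7$ and $p\ge11$, using Lagrange's theorem and four further quadratic forms of class number one. We show that a quadruple which appears there for $p=5$, $s=1$ serves in every case. The passage from three triangular numbers to such a quadruple is classical, being a form of Cauchy's lemma on polygonal numbers (see \cite{Nathanson}).

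\section{Proof of Theorem \ref{T-1}}

For $\al$ in a number field $K$ put $\tr(\al)=\operatorname{Tr}_{K/\Q}(\al)/[K:\Q]$; this does not depend on $K$. On the union of the cyclotomic fields define the symmetric $\Q$-bilinear form
\[
\ip{\al}{\ga}=\tr(\al\overline{\ga}).
\]
Complex conjugation commutes with the automorphisms of these fields, so $\ip{\be}{\be}=\M(\be)$. In particular
\begin{equation}\label{E-denominator}
\varphi(n)\M(\be)\in\Z\qquad\text{for }\be\in\Z[\om_n].
\end{equation}
As no height lies strictly between $0$ and $1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E-CS}
|\ip{\al}{\ga}|\le\sqrt{\M(\al)\M(\ga)}\le\M(\al)\M(\ga)
\end{equation}
for all cyclotomic integers $\al,\ga$.

Now let $n=pm$ with $p$ prime. Put $\zeta=\om_n$ if $p\mid m$, and $\zeta=\om_p$ if $p\nmid m$. In both cases $\Z[\om_n]=\Z[\om_m][\zeta]$ and $\zeta^p\in\Z[\om_m]$, so the elements of $\Z[\om_n]$ are the sums
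\begin{equation}\label{E-decomp}
\be=\al_0+\al_1\zeta+\dots+\al_{p-1}\zeta^{p-1}\qquad(\al_j\in\Z[\om_m]).
\end{equation}

\begin{lemma}[{Cassels \cite[\S3]{Cassels}}]\label{L-Cassels}
Given a representation \eqref{E-decomp}, put $S=\sum_j\M(\al_j)$.
\begin{itemize}
\item[(i)] If $p\mid m$ then $\M(\be)=S$.
\item[(ii)] If $p\nmid m$ then
\[
\M(\be)=S-\frac2{p-1}\sum_{i<j}\ip{\al_i}{\al_j}=\frac1{p-1}\sum_{i<j}\M(\al_i-\al_j).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the extension $\Q(\om_n)/\Q(\om_m)$ has degree $p$, and its automorphisms send $\zeta$ to $\om_p^a\zeta$ $(0\le a<p)$. In case (ii) it has degree $p-1$, and they send $\zeta$ to $\zeta^a$ $(0<a<p)$. For $i\ne j$ the images of $\zeta^{i-j}$ therefore have mean $0$ and $-1/(p-1)$ respectively. Taking the trace down to $\Q(\om_m)$ first, we find that $\ip{\al_i\zeta^i}{\al_j\zeta^j}$ equals $0$ in case (i) and $-\ip{\al_i}{\al_j}/(p-1)$ in case (ii). The formulae follow on expanding $\M(\be)$ and $\M(\al_i-\al_j)$ by bilinearity.
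\end{proof}

\begin{prop}\label{P-sums}
Every $x\in2\CC$ lies in $\CC$, and is the limit both of a strictly increasing and of a strictly decreasing sequence in $\CC$.
\end{prop}

\begin{proof}
Let $x=\M(\al)+\M(\ga)$ with $\al,\ga\ne0$, and write $\al\overline\ga$ as a sum of roots of unity $\rho_i$. Then $\sum_i\ip{\al}{\rho_i\ga}=\M(\al\overline\ga)>0$. After replacing $\ga$ by a suitable $\rho_i\ga$, we may thus assume that $\ip{\al}{\ga}>0$. Choose an even $m$ with $\al,\ga\in\Z[\om_m]$. Lemma \ref{L-Cassels}, applied to the prime $2$ and to the primes $p\nmid m$, gives
\[
\M(\al+\om_{2m}\ga)=x,\qquad \M(\al\pm\om_p\ga)=x\mp\frac{2\ip{\al}{\ga}}{p-1}.
\]
The first equation shows that $x\in\CC$. In the second, let $p\to\infty$.
\end{proof}

It follows that $k\CC\subseteq2\CC$ for every $k\ge2$. The next proposition is the main step.

\begin{prop}\label{P-near}
Every limit point of $\CC$ lies in the closure of $2\CC$.
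\end{prop}

\begin{proof}
Fix $B,\eps>0$. It is enough to show that only finitely many $c\in\CC$ satisfy $c\le B$ and have distance at least $\eps$ from $2\CC$.

Given such a $c$, write $c=\M(\be)$ with $\be\in\Z[\om_n]$, choosing $\be$ and $n$ so that $n$ is as small as possible. Suppose that $n=pm$ with $p$ prime. Every representation \eqref{E-decomp} of $\be$ has at least two nonzero coefficients, since $\be=\al_j\zeta^j$ would give $c=\M(\al_j)$, against the minimality of $n$. Hence every representation has $S\in2\CC$, and so $|c-S|\ge\eps$. By Lemma \ref{L-Cassels}(i), this forces $p\nmid m$.

Lemma \ref{L-Cassels}(ii) now gives $\sum_i\sum_j\M(\al_j-\al_i)=2(p-1)c$. So for at least one of the $p$ indices $i$ we have
\begin{equation}\label{E-average}
\sum_j\M(\al_j-\al_i)\le 2c .
\end{equation}
Since $1+\zeta+\dots+\zeta^{p-1}=0$, subtracting this $\al_i$ from every coefficient yields another representation of $\be$. We may therefore assume that $S\le2c$. Then, by Lemma \ref{L-Cassels}(ii) and \eqref{E-CS},
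\[
\eps\le|c-S|\le\frac2{p-1}\sum_{i<j}\M(\al_i)\M(\al_j)\le\frac{S^2}{p-1}\le\frac{4B^2}{p-1}.
\]

We have shown that $n$ is squarefree, with no prime factor greater than $1+4B^2/\eps$. Thus $n$ divides the product $P$ of all primes up to this bound. By \eqref{E-denominator}, $c$ is one of the finitely many integer multiples of $1/\varphi(P)$ in $[1,B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
We first show, by strong induction on $\lfloor x\rfloor$, that every $x\in\CC^{(1)}$ lies in $2\CC$. By Proposition \ref{P-near}, $x=\lim(a_\nu+b_\nu)$ with $a_\nu,b_\nu\in\CC$. These two sequences are bounded, so on passing to a subsequence we get $x=a+b$ with $a,b\in\CC\cup\CC^{(1)}$. Both $a$ and $b$ are at least $1$, hence at most $x-1$. By the induction hypothesis they lie in $\CC\cup2\CC=\CC$, and so $x\in2\CC$. Thus $\CC^{(1)}\subseteq2\CC\subseteq\CC$. In particular, $\CC$ is closed.

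Now let $k\ge1$ and assume that $\CC^{(k-1)}=k\CC$, as holds trivially for $k=1$. Any $x\in\CC^{(k)}$ is a limit of sums $c_{1\nu}+\dots+c_{k\nu}\ne x$ with all $c_{i\nu}\in\CC$. Passing to a subsequence, we may assume that $c_{i\nu}\to c_i\in\CC$ for each $i$. At least one of these $k$ sequences is not eventually constant, and its limit lies in $\CC^{(1)}\subseteq2\CC$. Hence $x=c_1+\dots+c_k\in(k+1)\CC$.

Conversely, let $x=c_1+\dots+c_{k+1}$ with all $c_i\in\CC$. Apply Proposition \ref{P-sums} to $c_k+c_{k+1}$, and add $c_1+\dots+c_{k-1}$ to the two sequences obtained. This gives a strictly increasing and a strictly decreasing sequence in $k\CC=\CC^{(k-1)}$, both tending to $x$. So $\CC^{(k)}=(k+1)\CC$, and both assertions follow by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{S-p}

We use Gauss's theorem \cite[Art.~293]{Gauss}: for every integer $t\ge0$ there are integers $x,y,z$ with
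\begin{equation}\label{E-Gauss}
2t=x(x+1)+y(y+1)+z(z+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-2}]
Let $\be=\sum_{j=0}^{p-1}a_j\om_p^j$ with $a_j\in\Z$, and define $s$ and $r$ by
\begin{equation}\label{E-rs}
\sum_j a_j=s,\qquad \sum_j a_j^2=s+2r .
\end{equation}
Then $r=\sum_j a_j(a_j-1)/2$ is a nonnegative integer, and Lemma \ref{L-Cassels}(ii) with $m=1$ gives
\[
(p-1)\M(\be)=p(s+2r)-s^2=s(p-s)+2rp .
\]
Adding the same integer to every $a_j$, or changing all their signs, does not alter $\M(\be)$. So we can arrange that $0\le s\le(p-1)/2$.

It remains to solve \eqref{E-rs} for every $s$ in this range and every $r\ge0$. Given $t\ge0$, take a solution of \eqref{E-Gauss}. Replacing $x$ by $-1-x$ if necessary, we make $x+y+z$ even. Then $(x,y,z)=(a+b,\,b+c,\,c+a)$ for some integers $a,b,c$. The four integers
\[
-a,\quad -b,\quad -c,\quad 1+a+b+c
\]
have sum $1$, and their squares have sum $1+(x+y+z)+(x^2+y^2+z^2)=1+2t$.

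If $s\ge1$, take $t=r$ and append $s-1$ ones to these four integers. If $s=0$ and $r\ge1$, take $t=r-1$ and append a single $-1$. The list has $s+3$ or $5$ entries, hence at most $p$ because $p\ge5$, and padding it with zeros solves \eqref{E-rs}. If $s=r=0$, take every $a_j=0$.
\end{proof}

\end{document}
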